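# Circuit optimization of fermionic Hamiltonian simulation to a quarter CNOT gate per coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Trotter step for a two-body fermionic Hamiltonian on $n$ modes involves up to order $n^4$ Pauli terms. It is commonly compiled by diagonalizing commuting clusters or by related Clifford heuristics. We determine the optimal leading-order CNOT count of such a step for dense Hamiltonians with generic coefficients. Every two-body Hamiltonian with $m$ terms has an ancilla-free step with $m/4+o(n^4)$ CNOT gates and essentially the usual error bound. For molecular Hamiltonians, $o(n)$ ancillas reduce the cost to a quarter of a gate per independent integral, which is $1/48$ of a gate per Pauli term for a full integral tensor. Matching lower bounds hold for almost all coefficients. These results are asymptotic, so we also give a simpler circuit with an explicit gate count. It needs at most 105,082 CNOT gates for water in the cc-pVDZ basis, where 507,468 were reported for simultaneous diagonalization.

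## 1 Introduction

Product formulas are among the simplest ways of simulating time evolution on a quantum computer [1]. The Hamiltonian is split into pieces that are easy to exponentiate, and the exponentials are applied in turn. One step then satisfies [2]

$$
\Big\|\prod_b e^{itH_b}-e^{it\sum_b H_b}\Big\|\le \frac{t^2}{2}\sum_{b<b'}\|[H_b,H_{b'}]\|. \tag{1}
$$

For interacting fermions the pieces are usually Pauli operators. There can be order $n^4$ of them, so the number of CNOT gates spent on each largely determines the cost.

Van den Berg and Temme [3] lowered this number by partitioning the terms into commuting clusters and diagonalizing each cluster with a Clifford circuit. On their largest molecule they obtained 3.9 gates per term. Diagonalization circuits have since been improved [4,5], and the optimal leading-order depth of Clifford circuits is now known [6]. Later compilers search over all terms together [7,8,9]. A common formulation is the *Pauli network* [8], a Clifford circuit during which each term is at some time mapped to a single qubit. Among methods with guarantees, term orderings and swap networks give $O(n^4)$ gates per step [10,11], and parity networks reach one gate per term for complete sets of diagonal terms of fixed weight [12]. Lower bounds without sharp constants appear in [13]. We know of no earlier proof of a bound below one gate per term for general two-body Hamiltonians.

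In this paper we use clusters that need not commute, but that act as an interaction between just two encoded qubits. This gives $m/4+o(n^4)$ gates for any $m$ terms (Theorem 4.3). For a molecular Hamiltonian with $M$ independent integrals it gives $M/4+o(n^4)$ gates (Theorem 4.4). For almost all coefficients, no circuit that is correct to first order in $t$ has a smaller constant (Theorem 4.5). Ancilla-free Pauli networks cannot go below $1/3$ (Theorem 4.6). Methods that truncate a factorization of the Hamiltonian [14,15] or sample its terms [16] solve a different problem and can have cheaper steps.

Section 2 treats the two-qubit building block, and Section 3 explains how we use it. The circuits and lower bounds are derived in Section 4. Section 5 gives explicit counts for small molecules, and Section 6 concludes.

**Notation.** Circuits consist of arbitrary single-qubit gates and CNOT gates between any two qubits. Global phases are ignored. We write $|\cdot|_1$ for the sum of the absolute values of the entries of an array.

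The Majorana operators $\gamma_1,\dots,\gamma_{2n}$ are taken in the Jordan–Wigner encoding, and $\gamma(x)=\sum_jx_j\gamma_j$. A *monomial* is a product of distinct Majorana operators. Linear combinations of monomials of even degree are called *even*. Even operators on disjoint sets of modes commute.

A two-body Hamiltonian is a sum $H=\sum_{j=1}^m h_jP_j$, where $h_j$ is real and $P_j$ is a monomial of degree two or four, made Hermitian by a phase. We set

$$
\lambda=\sum_j|h_j|,\qquad \kappa=\max_{p}\sum_{P_j\text{ involves mode }p}|h_j|,\qquad \alpha=\sum_{j<j'}\|[h_jP_j,h_{j'}P_{j'}]\|.
$$

By (1), the ordinary term-by-term step has error at most $t^2\alpha/2$. The standard estimate for $\alpha$ is $\alpha\le4\lambda\kappa$.

## 2 Direct exponentiation of two-qubit couplings

Let $\sigma_1,\sigma_2,\sigma_3$ and $\tau_1,\tau_2,\tau_3$ be the Pauli operators of two qubits. For a real $3\times3$ matrix $J$, consider

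$$
\sum_{a,b}J_{ab}\,\sigma_a\tau_b. \tag{2}
$$

Single-qubit gates multiply $J$ on either side by arbitrary rotations. If $J$ is singular, the singular value decomposition therefore brings (2) into the form $s\,X\otimes X+s'Z\otimes Z$. Conjugation by a CNOT gate turns this into $s\,X\otimes I+s'I\otimes Z$. The exponential of a singular coupling thus costs two CNOT gates, as is well known [17].

Any coupling can be made singular by setting aside part of one coefficient. The idea resembles the extraction of a diagonal gate in unitary synthesis [18]. We also need the part set aside to be small.

**Theorem 2.1.** *Every real $3\times3$ matrix $J$ can be made singular by subtracting from one entry a number $\theta$ with $|\theta|\le|J|_1/3$.*

*Proof.* If $J$ is singular, take $\theta=0$. Otherwise let $(J^{-1})_{ba}$ be an entry of $J^{-1}$ of largest magnitude, and let $\theta$ be its reciprocal. Subtracting $\theta$ from $J_{ab}$ multiplies the determinant by $1-\theta(J^{-1})_{ba}=0$. Moreover, $3=\operatorname{tr}(JJ^{-1})\le|J|_1/|\theta|$. ∎

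Two CNOT gates can therefore dispose of eight coefficients, leaving the ninth for later.

## 3 Proposed approach

We aim to write almost all of $H$ as a sum of singular couplings between encoded qubits, sharing each encoding among many couplings.

Fix a constant $k$ and divide the modes into $g=\lfloor n/k\rfloor$ *groups* of $k$ consecutive modes, with fewer than $k$ left over. Each group may have a fixed number of ancilla qubits. A *site* is a pair of groups, and a *cell* is a pair of disjoint sites.

A monomial of degree four is *regular* if its factors lie in four different groups. All other monomials of degree two or four are *exceptional*, and there are $O(n^3)$ of these. In the Bravyi–Kitaev encoding each has Pauli weight $O(\log n)$, and conversion to that encoding takes $O(n\log n)$ gates [19]. All exceptional monomials can thus be exponentiated, one by one, with $O(n^3\log n)$ gates.

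A *port* of a site is a triple of anticommuting Hermitian involutions with $\sigma_1\sigma_2=i\sigma_3$, which are even and act only on the modes and ancillas of the site. For example, orthonormal vectors $x,y,z$ supported on the site give the familiar representation of a spin by three Majorana operators,

$$
\sigma_1=i\gamma(x)\gamma(y),\qquad \sigma_2=i\gamma(x)\gamma(z),\qquad \sigma_3=i\gamma(z)\gamma(y). \tag{3}
$$

A *block* is an operator (2) in which $J$ is singular and $\sigma,\tau$ are ports of the two sites of a cell.

Our pieces will not form an exact partition of the terms, so we need to control their effect on (1). Each regular term will be assigned to a cell made of its four groups. Let $\lambda_c$ be the sum of $|h_j|$ over the terms of cell $c$. Write $c'\sim c$ when two cells share a group. The terms involving a mode of $c$ have total weight at most $4k\kappa$, and in particular

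$$
\sum_{c'\sim c}\lambda_{c'}\le4k\kappa. \tag{4}
$$

We call a list of Hermitian operators $H_b$ *$\delta$-close* to $H$ if $H_b=H_b^0+\sum_cE_{b,c}$, where:

- the $H_b^0$ are sums over disjoint, possibly empty, sets of terms that together contain all terms of $H$;
- $E_{b,c}$ is even, acts only on the modes and ancillas of $c$, and satisfies $\sum_b\|E_{b,c}\|\le\delta\lambda_c$.

**Theorem 3.1.** *If the list is $\delta$-close to $H$ and $\delta\le1$, then $\sum_{b<b'}\|[H_b,H_{b'}]\|\le\alpha+16k\delta\lambda\kappa$.*

*Proof.* Expand the commutators. Those between two terms of $H$ contribute at most $\alpha$. Every other commutator contains some $E_{b,c}$. The terms and corrections that fail to commute with $E_{b,c}$ have total norm at most $4k\kappa(1+\delta)\le8k\kappa$, by (4) and the sentence preceding it. The remaining contribution is therefore at most $2\cdot\delta\lambda\cdot8k\kappa$. ∎

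## 4 Circuits for two-body Hamiltonians

### 4.1 Ordering of blocks

Let $\Theta$ be a finite set of ports of one site, copied to all other sites by order-preserving relabeling. The following schedule uses a family of pairings of the kind employed for fermionic measurements in [20].

**Theorem 4.1.** *Fix $k$ and $\Theta$. Any $L$ blocks with ports in $\Theta$ can be ordered so that the product of their exponentials takes at most $2L+O(n^3\log^2n)$ CNOT gates.*

*Proof.* Label the groups by distinct elements of a prime field of size at most $2g$. For each $u$, pair the distinct labels $x,y$ that satisfy $x+y=u$. For each $u$ and each $v\ne0$, pair those that satisfy $(x+u)(y+u)=v$. This defines $O(g^2)$ matchings.

Any two disjoint pairs $\{x,y\}$ and $\{x',y'\}$ occur in a common matching. This is clear if their sums agree. Otherwise the linear equation $xy+u(x+y)=x'y'+u(x'+y')$ has a solution $u$, and then $(x+u)(y+u)=(x'+u)(y'+u)$. This value is nonzero, because $-u$ cannot lie in both pairs.

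Number the sites of each matching in binary. A *setting* consists of a matching, a bit position and two ports from $\Theta$. Each site of the matching uses the first or second port according to that bit of its number. There are $O(n^2\log n)$ settings. Every block has both of its ports in use in some setting, and we assign it to one such setting.

To enter a setting, permute the modes so that each of its sites is contiguous. This is a product of $O(n)$ exponentials of quadratic monomials, and costs $O(n\log n)$ gates by way of the Bravyi–Kitaev encoding. The ports in use now act on disjoint sets of qubits of constant size. Each satisfies the Pauli relations, so a unitary on its qubits maps it to $X,Y,Z$ on one of them. These unitaries cost $O(n)$ gates in total.

Every block assigned to the setting can now be exponentiated with two CNOT gates. We then undo the setting and move to the next. ∎

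### 4.2 Elimination of coefficients

The coefficients of a cell form an array $x\in\mathbb R^{\ell\times\ell\times\ell\times\ell}$, with $\ell$ proportional to $k$. A *fiber* is the vector obtained by fixing the first three indices. A *box* is a set $\{p,p'\}\times\{q,q'\}\times\{r,r'\}\times\{s,s'\}$ of sixteen positions. Its *corner* is the $3\times3$ matrix of positions with

$$
\text{rows }(p,q),\ (p,q'),\ (p',q)\qquad\text{and columns }(r,s),\ (r,s'),\ (r',s). \tag{5}
$$

We first remove most of the weight of the array using a finite dictionary of fibers, much as repeated row patterns are used in CNOT synthesis [21]. For every nonempty subset of $\{1,\dots,\ell\}$, choose a finite $\delta$-net among the unit vectors supported in that subset, using the norm $|\cdot|_1$. Let $\mathcal N$ be the union of these nets. What remains is then cleared exactly.

> **Algorithm 1.** Elimination within a cell.
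>
> **Input:** an array $x$. **Output:** a list of arrays with sum $x$.
>
> 1. For each nonzero fiber $v$ of $x$, choose $u\in\mathcal N$ supported within the support of $v$ such that $\big|v-|v|_1u\big|_1\le\delta|v|_1$. Output the fiber $|v|_1u$. Let $y$ be $x$ minus these outputs.
> 2. While the support of $y$ contains a box, let $J$ be the restriction of $y$ to its corner. Output the singular matrix $J'$ given by Theorem 2.1, placed on that corner, and subtract it from $y$.
> 3. Output each remaining nonzero entry of $y$.

We use the following theorem of Erdős [22]. For large $N$, every 4-uniform hypergraph with $N$ vertices and more than $N^{31/8}$ edges contains a complete 4-partite subhypergraph with two vertices in each part.

**Theorem 4.2.** *If $x$ has $z$ nonzero entries, Algorithm 1 outputs at most $z/8$ singular corners, together with $O(\ell^{31/8})$ fibers and single entries. The outputs of steps 2 and 3 have total 1-norm at most $2\delta|x|_1$.*

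*Proof.* Step 1 outputs at most $\ell^3$ fibers. It leaves $y$ supported within the support of $x$, with $|y|_1\le\delta|x|_1$. Each pass through step 2 clears at least eight nonzero entries and creates none.

Regard the final support as a 4-partite hypergraph on $4\ell$ vertices. A subhypergraph as in Erdős's theorem would be a box, since two vertices that complete the same triple belong to the same index position. Hence $O(\ell^{31/8})$ entries remain.

A pass through step 2 lowers $|y|_1$ by at least $\frac23|J|_1$, while $|J'|_1\le\frac43|J|_1$. Thus each output of steps 2 and 3 has norm at most twice the decrease it causes in $|y|_1$. ∎

### 4.3 General Hamiltonians

We may assume that no monomial is listed twice. Take $\ell=2k$. For groups $A_1<A_2<A_3<A_4$, assign the corresponding regular terms to the cell $c$ with sites $A_1A_2$ and $A_3A_4$. Their sum has the form

$$
H(x)=\sum_{p,q,r,s}x_{pqrs}S_{pq}S_{rs}, \tag{6}
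$$

where $S_{pq}=i\gamma_p\gamma_q$, the indices run over the Majorana operators of the four groups, and $|x|_1=\lambda_c$. Apply Algorithm 1 to $x$.

A fiber or single entry gives a multiple of $(i\gamma_p\gamma_q)(i\gamma_r\gamma(u))$, with $u$ in a fixed finite set. By (3), this is a block of rank one.

A corner needs more care, because $S_{pq},S_{pq'},S_{p'q}$ do not form a port. However, (3) applied to the three operators $\gamma_p$, $\gamma_q$ and $(\gamma_{p'}+\gamma_{q'})/\sqrt2$ gives a port with

$$
\sigma_1=S_{pq},\qquad \sqrt2\,\sigma_2=S_{pq'}+i\gamma_p\gamma_{p'},\qquad \sqrt2\,\sigma_3=S_{p'q}+i\gamma_{q'}\gamma_q .
$$

Each unwanted summand lies within a single group. Define $\tau$ in the same way on the second site, and let $D=\operatorname{diag}(1,\sqrt2,\sqrt2)$. The matrix $DJ'D$ is singular, so it defines a block. This block equals $H(J')$ plus exceptional monomials of total weight at most $3|J'|_1$. We compensate by subtracting these monomials from the exceptional part of $H$.

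The blocks and the adjusted exceptional terms now sum to $H$ exactly. In cell $c$, rounding the fibers contributes corrections of norm at most $\delta\lambda_c$. Each corner contributes at most $4|J'|_1$ through its block and $3|J'|_1$ through the compensation, and each single entry contributes its absolute value. By Theorem 4.2, the list is $15\delta$-close to $H$.

There are $O(n^4/\ell^4)$ cells, and the set of ports depends only on $\ell$ and $\delta$. Theorems 4.1 and 4.2 therefore bound the CNOT count by

$$
m/4+O(\ell^{-1/8}n^4)+O_{\ell,\delta}(n^3\log^2n). \tag{7}
$$

Choose first $\ell$ large, then $\delta$ small, and finally $n$ large. Together with (1) and Theorem 3.1, this proves the following result.

**Theorem 4.3.** *For every $\varepsilon>0$ there is an $n_0$ with the following property. For every two-body Hamiltonian with $m$ terms on $n\ge n_0$ modes and every $t$, there is an ancilla-free circuit $U$ with at most $m/4+\varepsilon n^4$ CNOT gates such that*

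$$
\|U-e^{itH}\|\le\tfrac12t^2(\alpha+\varepsilon\lambda\kappa).
$$

For fixed $\varepsilon$, the circuit is found with polynomially many arithmetic operations.

### 4.4 Molecular Hamiltonians

With $K=n/2$ real spatial orbitals, the electronic Hamiltonian is

$$
H=\sum_{pq}h_{pq}E_{pq}+\frac12\sum_{pqrs}(pq|rs)E_{pq}E_{rs},\qquad E_{pq}=\sum_{\mu\in\{\uparrow,\downarrow\}}f^\dagger_{p\mu}f_{q\mu}. \tag{8}
$$

Here $h_{pq}$ is real and symmetric, and the real integrals satisfy $(pq|rs)=(qp|rs)=(rs|pq)$. Write the annihilation operators as $f=(\xi+i\eta)/2$, with Majorana operators $\xi,\eta$. For $p\ne q$ we now set

$$
S_{pq}=E_{pq}+E_{qp}=\frac i2\sum_\mu(\xi_{p\mu}\eta_{q\mu}+\xi_{q\mu}\eta_{p\mu}),\qquad\|S_{pq}\|=2. \tag{9}
$$

Let $M\le3\binom K4$ be the number of nonzero integrals with four distinct indices, counted up to symmetry. Each contributes $(pq|rs)S_{pq}S_{rs}$, a sum of sixteen monomials. In defining $\alpha,\lambda,\kappa$ for (8), we list these monomials separately for each integral. Apart from a constant, all other terms are exceptional.

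Let each group consist of $\ell$ spatial orbitals, so that $k=2\ell$. Every set of four groups gives three cells, one for each pairing. Each cell has the form (6), now with the operators (9) and with $\lambda_c=4|x|_1$. We again apply Algorithm 1. By (9), a fiber or single entry gives sixteen blocks of rank one.

For corners we use four ancillas per group, initialized to $|0\rangle$. The desired interaction will be the ancilla expectation of a simpler one, an idea used with auxiliary modes by Luo and Cirac [15]. A site uses the ancillas of its first group.

Let $S^{(1)},S^{(2)},S^{(3)}$ be the operators (9) for the three rows in (5). Define a unitary $W$ on the site in two stages. It first puts two ancillas in an equal superposition of three labels $a=1,2,3$. Then, controlled on $a$ and on the eigenvalue $s\in[-2,2]$ of $S^{(a)}$, it prepares the other two ancillas in a state whose last qubit has Bloch vector $(s/2)e_a$. Let $\sigma_1,\sigma_2,\sigma_3$ be $W^\dagger XW$, $W^\dagger YW$, $W^\dagger ZW$, with $X,Y,Z$ acting on that last qubit. Spectral projectors of even operators are even, so this is a port. Its expectation in the initial ancilla state is

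$$
\langle0|\sigma_a|0\rangle=S^{(a)}/6 .
$$

Define $\tau$ likewise for the columns. The block with matrix $36J'$ then has ancilla expectation $H(J')$.

These blocks have norm at most $36|J'|_1$, so Theorem 4.2 shows that the full list is $19\delta$-close to $H$. Its sum is $\tilde H=H+\sum_c\Delta_c$, where $\Delta_c$ acts only on the modes and ancillas of $c$, and

$$
\langle0|\Delta_c|0\rangle=0,\qquad\|\Delta_c\|\le20\delta\lambda_c .
$$

The gate count is (7) with $M$ in place of $m$. By (1) and Theorem 3.1, the circuit approximates evolution under $\tilde H$ to within $t^2(\alpha+O(k\delta\lambda\kappa))$ in diamond norm.

It remains to compare $\tilde H$ with $H$. Let $\mathcal A$ attach the ancillas and let $\mathcal T$ trace them out. Let $\mathcal L$, $\tilde{\mathcal L}$ and $\mathcal D_c$ be the maps $i[H,\cdot]$, $i[\tilde H,\cdot]$ and $i[\Delta_c,\cdot]$. Differentiating $e^{(t-s)\mathcal L}\mathcal Te^{s\tilde{\mathcal L}}\mathcal A$ with respect to $s$ gives

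$$
\mathcal Te^{t\tilde{\mathcal L}}\mathcal A-e^{t\mathcal L}=\sum_c\int_0^te^{(t-s)\mathcal L}\,\mathcal T\mathcal D_c\,e^{s\tilde{\mathcal L}}\mathcal A\,ds. \tag{10}
$$

In the summand for $c$, delete from $\tilde H$ all $\Delta_{c'}$ with $c'\sim c$. The ancillas of $c$ then stay in $|0\rangle$, and the integrand vanishes because $\langle0|\Delta_c|0\rangle=0$. By (4), the deletion changes $e^{s\tilde{\mathcal L}}$ by $O(|s|k\delta\kappa)$ in diamond norm. Since $\|\mathcal D_c\|_\diamond\le40\delta\lambda_c$, the norm of (10) is $O(t^2k\delta^2\lambda\kappa)$. Choosing the constants in the same order as before, we obtain:

**Theorem 4.4.** *For every $\varepsilon>0$ and all sufficiently large $n$, the evolution $e^{itH}$ of any Hamiltonian (8) can be implemented to diamond-norm error $t^2(\alpha+\varepsilon\lambda\kappa)$ with at most $M/4+\varepsilon n^4$ CNOT gates. The circuit uses at most $\varepsilon n$ ancillas, which start in $|0\rangle$ and are reset after the step.*

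For a full integral tensor this is $(1+o(1))K^4/32$ gates. Such a Hamiltonian generically has $(1+o(1))\,3K^4/2$ distinct Pauli terms, as the count in Section 5 shows. The cost per Pauli term therefore tends to $1/48$.

### 4.5 Lower bounds

We adapt the parameter count of Shende, Markov and Bullock [23] from exact synthesis to first-order approximation. Circuits may use any number of ancillas, which start in $|0\rangle$ and are discarded. Their layout and gates may depend arbitrarily on $H$ and $t$.

**Theorem 4.5.** *Let $V$ be a $d$-dimensional real space of traceless Hamiltonians on $n$ qubits. The following holds for almost every $H\in V$. If circuits with at most $G$ CNOT gates implement $e^{itH}$ with diamond-norm error $o(t)$ as $t\to0^+$, then $G\ge(d-3n)/4$.*

*Proof.* Write the single-qubit gate preceding each input of a CNOT gate as three Euler rotations. Take the last one about $Z$ on the control and about $X$ on the target. That rotation commutes with the CNOT gate and merges into the next single-qubit gate. Working from input to output leaves four angles per CNOT gate and three per data qubit, since final gates on discarded ancillas have no effect.

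At most $2G$ ancillas take part, so there are finitely many layouts. The achievable channels thus form a semialgebraic set $\mathcal C$ of dimension at most $4G+3n$. Consequently

$$
\mathcal E=\{(t,(\Phi-\mathrm{id})/t):t>0,\ \Phi\in\mathcal C\}
$$

is semialgebraic of dimension at most $4G+3n+1$. If $H$ has circuits as in the statement, then $(0,i[H,\cdot])\in\overline{\mathcal E}\setminus\mathcal E$. Every nonempty semialgebraic set satisfies $\dim(\overline{\mathcal E}\setminus\mathcal E)<\dim\mathcal E$ [24, Prop. 2.8.13]. The linear map $H\mapsto i[H,\cdot]$ is injective on $V$. These Hamiltonians therefore lie in a set of dimension at most $4G+3n$, which has measure zero whenever $4G+3n<d$. ∎

Taking $V$ to be the span of $m$ given monomials shows that Theorem 4.3 is optimal to leading order whenever $m=\Omega(n^4)$. The operators $S_{pq}S_{rs}$ of distinct integrals are linearly independent, as their opposite-spin monomials differ. Hence Theorem 4.4 is likewise optimal whenever $M=\Omega(n^4)$.

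The theorem also applies, with $d=m$, to any circuit layout that allows each Pauli term its own angle. This includes the circuits of [3,8]. For a full integral tensor, every such layout needs asymptotically at least twelve times as many gates as Theorem 4.4. Pauli networks fall short even when the coefficients are independent.

**Theorem 4.6.** *An ancilla-free Pauli network for $m$ distinct monomials of degree four has at least $m/3-n$ CNOT gates.*

*Proof.* Call a product of Majorana operators positive if it squares to $+1$ and negative otherwise. Monomials of degree four are positive. Each qubit carries the three monomials that are currently mapped, up to phase, to its $X$, $Y$ and $Z$. They anticommute, and one is the product of the other two up to sign, so their squares multiply to $-1$. Hence either two or none of them are positive. Call the qubit empty in the second case.

A CNOT gate retains one monomial on each of its qubits and multiplies the other two by the monomial retained on the other qubit. Suppose all four new monomials are positive. Then both retained ones are negative, so the four old ones were negative too. Both qubits were therefore empty and no longer are. On the other hand, a qubit that becomes empty receives no positive monomial.

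For every gate, the number of new positive monomials plus half the change in the number of empty qubits is thus at most three. Summing over $G$ gates gives $m\le2n+3G+n/2$. ∎

## 5 Gate counts for quantum chemistry

The thresholds on $n$ in Section 4 are far beyond any practical size. We now give a simpler circuit with small overhead, in which two CNOT gates handle four terms. It combines the fermionic swap network [25] with a reordering of individual Majorana operators, a device also used in [26].

Suppose each orbital belongs to an irreducible representation of a subgroup of $D_{2h}$, which may be trivial. A *class* $u$ consists of the $n_u$ modes with a given spin and representation. The *type* of a pair of modes, or of classes, is its unordered pair of spins together with the product of its representations. Let $N_\chi$ be the number of pairs of distinct modes of type $\chi$.

Expanding (8) gives a constant, a quadratic part, and terms $(i\xi_j\xi_l)(i\eta_p\eta_q)$ in which the mode pairs $\{j,l\}$ and $\{p,q\}$ have the same type. The number of Pauli terms allowed by symmetry is

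$$
1+\sum_un_u^2+\sum_\chi N_\chi^2. \tag{11}
$$

Let $w$ be the number of classes and $T$ the number of types. Set $\nu_u=\lceil n_u/2\rceil$ and $Q=\sum_u\nu_u$. We use $2Q$ qubits. The $2Q-n$ spare qubits may be in any state and are restored.

A *Gaussian* unitary is a product of exponentials of quadratic monomials. On two adjacent modes, the cosine–sine decomposition of $SO(4)$ writes it as $e^{i(\theta XX+\theta'YY)}$ between single-qubit gates, so it costs two CNOT gates. This includes the fermionic swap. On $r$ modes, Givens elimination with $2\times2$ blocks gives a circuit with at most $r(r-1)$ CNOT gates.

The circuit is built as follows.

1. **Sorting.** One Gaussian unitary exponentiates the quadratic part and sorts the Majorana operators. The $\xi$ operators go into a first register of $Q$ qubits and the $\eta$ operators into a second, class by class. A spare operator fills each odd class. This costs at most $2Q(2Q-1)$ gates. Steps 2–4 are then carried out for each type $\chi$.

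2. **Ordering of classes.** The pairs of classes of type $\chi$ are disjoint. We make each pair adjacent in both registers by changing the Jordan–Wigner order, leaving the qubits in place. This multiplies a basis state by $-1$ for every inverted pair of classes that both have odd parity. Computing the parities, applying CZ gates and uncomputing costs at most $2(Q-w)+\binom w2$ gates per register.

3. **Selecting a control.** In the first register, fermionic swaps exchange the two classes of each pair $\{u,v\}$ of type $\chi$, or reverse the class if $u=v$. Every $i\xi_j\xi_l$ of type $\chi$ acts at some time on at most two qubits. At that time we map it to $Z$ on a control qubit, perform step 4, and undo the map. Over all types, the swaps cost $Q(Q-1)$ gates and the maps at most $n(n-1)$.

4. **Exponentiation.** In the second register, treat each pair $\{u,v\}$ of type $\chi$ in turn.
   - If $u\ne v$, apply CZ gates from the control to the smaller class, exchange the classes by $\nu_u\nu_v$ fermionic swaps, and apply the CZ gates to that class again. Merge into each swap the rotations generated by the four operators $i\eta_p\eta_q$ between its two modes. The CZ gates turn these generators into $Z\cdot i\eta_p\eta_q$, as required. The cost is $\varphi(u,v)=2\nu_u\nu_v+2\min(\nu_u,\nu_v)$.
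   - If $u=v$, move each mode except the last through the modes not yet treated in the same way, with a CZ gate before and after. The term within a mode is a $ZZ$ rotation with the control. It costs two CNOT gates and absorbs the second CZ gate. The cost is $\varphi(u,u)=\nu_u(\nu_u-1)+3(\nu_u-1)+2=\nu_u^2+2\nu_u-1$.

5. **Restoring.** At most $Q-1$ ordinary swaps per register, at three gates each, put the qubits in Jordan–Wigner order. A final Gaussian unitary returns every Majorana operator to its original position.

Adding these costs and using $n\le2Q$ gives the following bound.

**Theorem 5.1.** *Let $F_\chi$ be the sum of $\varphi(u,v)$ over the unordered class pairs of type $\chi$. The exponential of the quadratic part of (8), followed by the exponentials of all quartic Pauli terms in a fixed order, can be implemented exactly with at most*

$$
\sum_\chi N_\chi F_\chi+13Q^2+T(4Q+w^2-5w) \tag{12}
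$$

*CNOT gates. This equals $\frac12\sum_\chi N_\chi^2+O(n^3)$.*

Table 1 evaluates (12) for six instances from [3]. The entries are values of the formula, and no circuits were run. We assume that the instances use symmetry-adapted orbitals. In support of this, (11) reproduces the number of terms reported in [3] exactly in all six cases.

| Instance | Orbitals per representation | $n$ | $2Q$ | Terms (11) | Best count in [3] | Bound (12) |
|---|---|---:|---:|---:|---:|---:|
| LiH, STO-3G | 4, 1, 1 | 12 | 16 | 631 | **1,678** | 2,092 |
| H₂O, STO-3G | 4, 1, 2 | 14 | 16 | 1,086 | 2,884 | **2,342** |
| NH₃, STO-3G | 6, 2 | 16 | 16 | 3,057 | 7,980 | **3,208** |
| H₂O, 6-31G | 7, 2, 4 | 26 | 28 | 12,732 | 39,086 | **13,436** |
| H₂O, 6-31G* | 9, 1, 3, 5 | 36 | 44 | 41,915 | 150,568 | **47,094** |
| H₂O, cc-pVDZ | 11, 2, 4, 7 | 48 | 52 | 128,793 | 507,468 | **105,082** |

*Table 1. CNOT counts for one step. The point group is $C_s$ for NH₃ and $C_{2v}$ otherwise. The circuits of [3] use $n+1$ qubits.*

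As an example, the last row has $Q=26$, $w=8$ and $T=12$. For the trivial representation, $(N_\chi,F_\chi)$ is $(190,140)$ for opposite spins and $(83,79)$ for each equal spin. The other equal-spin types give $(50,34)$, $(58,38)$ and $(85,62)$, and both entries double for opposite spins. The sum in (12) is then 94,758, and the overhead is 10,324.

The overhead outweighs the gain on the smallest instance. On the four largest, the count falls by a factor between 2.4 and 4.9. We have not compared these finite-size bounds with the output of later heuristic compilers.

## 6 Conclusions

For dense two-body fermionic Hamiltonians with generic coefficients, a quarter of a CNOT gate per independent coefficient is asymptotically necessary and sufficient for a first-order step. The upper bound comes from replacing commuting clusters by singular couplings between encoded qubits. It beats every ancilla-free Pauli network. For full molecular tensors it beats every layout with independent Pauli angles by a factor of at least twelve.

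The optimal constructions are informative only when there are order $n^4$ coefficients, and only for very large $n$. All counts assume unrestricted connectivity and free single-qubit gates, and we have not optimized depth. The lower bound concerns a single step with generic coefficients, so it does not exclude savings from low-rank structure or from varying the circuit between steps. At practical sizes, the circuit of Section 5 reaches 0.82 gates per term on the largest instance considered. How closely the optimal constants can be approached at such sizes remains open.
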